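# A Simpler Proof that Cores Characterize the One-Pass Streaming Complexity of CSPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brakensiek, Putterman, Sharma, and Velusamy determined, up to polylogarithmic factors, the one-pass streaming space of three problems defined by a finite relation $R$. Satisfiability and approximate minimization are governed by the non-redundancy of the core of $R$, and exact optimization by the degree of the core. Their proof uses the Brakensiek–Guruswami sparsification theorem as a black box.

We reprove all three characterizations using only Hoeffding's inequality and the communication lower bound for $\mathsf{INDEX}$. The sparsification theorem is replaced by a halving lemma for union-closed families. Its proof fixes random signs, takes a chain of sets that alternately favor the two signs, and averages along the chain. We also shorten the lower bounds. For satisfiability, pinning reduces to the fact that two permutations cannot differ at exactly one point.

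## 1 Introduction

A relation $R\subseteq D^k$ over a finite domain defines a constraint satisfaction problem (CSP). An instance lists $k$-tuples of variables, and an assignment tries to send these tuples into $R$. In the streaming model the list is read once, and the resource of interest is memory.

Kol, Paramonov, Saxena, and Yu [KPSY23] showed that polynomial degree determines the space needed to solve Boolean CSPs with literals exactly. Sharma and Velusamy [SV26] showed that non-redundancy plays this role for satisfiability, if literals are allowed or the CSP is Boolean and not constant-satisfiable. Brakensiek, Putterman, Sharma, and Velusamy [BPSV26] removed these restrictions by passing to the core of $R$. They also characterized the space needed to approximate the minimum number of violated constraints.

The deepest ingredient of [BPSV26] is imported. It is the theorem of Brakensiek and Guruswami [BG25] that every unweighted instance has a sparsifier of size nearly linear in the non-redundancy. Other proofs of that theorem have since appeared [LMW26, KPS26], but each develops substantial structure theory for set systems. This suggests the following question.

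> *Can the streaming characterizations be proved directly from the definitions?*

We show that they can.

### 1.1 Our Results

The three theorems below are due to [BPSV26], and our contribution is their proof. The formal versions carry the same numbers as in that paper. All upper bounds are deterministic, and all lower bounds hold against randomized algorithms. Write $R^\star$ for the core of $R$.

**Theorem 1.1 (Informal Theorem 5.1).** *For non-trivial $R$, the space complexity of $\mathsf{SAT}(R)$ lies between $\Omega_R(\mathsf{NRD}_n(R^\star))$ and $O_R(\mathsf{NRD}_n(R^\star)\log n)$.*

**Theorem 1.2 (Informal Theorem 6.1 and Corollary 6.2).** *For non-trivial $R$, a $(1\pm\varepsilon)$ sparsifier can be maintained in $\widetilde O_{R,\varepsilon}(\mathsf{NRD}_n(R))$ space. A $(1+\varepsilon)$-approximation of $\mathsf{Min\text{-}CSP}(R)$ takes $\widetilde O_{R,\varepsilon}(\mathsf{NRD}_n(R^\star))$ space, while any finite factor needs $\Omega_R(\mathsf{NRD}_n(R^\star))$.*

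**Theorem 1.3 (Informal Theorem 7.1).** *If $R^\star$ has degree $d\ge1$, the space complexity of $\mathsf{Exact\text{-}CSP}(R)$ on simple instances lies between $\Omega_R(n^d)$ and $O_R(n^d\log n)$.*

## 2 Technical overview

### 2.1 Satisfiability and hard pinning

In the lower bound, Alice streams part of a nonredundant instance, and Bob must force an assignment $s$ of his choice. He appends every constraint that $s$ satisfies.

**Example 2.1.** For $\mathsf{CUT}=\{(0,1),(1,0)\}$, Bob appends the complete bipartite graph between $s^{-1}(0)$ and $s^{-1}(1)$. If both sides are nonempty, its only solutions are $s$ and the complement of $s$.

The same happens in every core when $s$ is onto. Pick one variable from each level set of $s$. Any solution gives these variables a permutation of the domain, so replacing one of them within its level set cannot change the value there. We make $s$ onto by discarding the constraints at $|D|$ variables of low degree.

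### 2.2 Sparsification

We want to delete half of the constraints and double the others. Random signs $g$ propose such a choice. On the set $c$ of constraints violated by an assignment, the resulting error is the signed sum $g(c)$, which can be large for some $c$.

Let $\mathcal U$ be the family of all unions of the sets $c$, and let $U\in\mathcal U$ maximize $g(U)-\eta|U|$. Two comparisons give all that we need to know about $U$.

- Compared with $\varnothing$, the set $U$ has $g(U)\ge\eta|U|$. For random signs this forces $|U|=O(\eta^{-2}\log|\mathcal U|)$, and $\log|\mathcal U|$ is $O_R(\mathsf{NRD}_n(R)\log n)$.
- Compared with $U\cup c$, it has $g(c\setminus U)\le\eta|c|$ for every $c$.

So leaving one small set untouched bounds every error from above. For a two-sided bound, we enlarge $U$ repeatedly, alternating between $g$ and $-g$, and average the resulting reweightings. Each constraint enters $U$ at most once. Consecutive errors are therefore close on average, and each inherits its missing bound from the next.

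### 2.3 Relation to prior work

The proofs in [BG25] and [LMW26] set aside coordinates until few codewords of each weight remain. Both obtain this counting bound from Gilmer's entropy method [Gil22], linear programming duality, and an extremal theorem on set systems. Khanna, Putterman, and Sudan [KPS26] avoid entropy by working with shattered blocks and the Sauer–Shelah lemma. The contraction proof of [BGP26] concerns chain length, which can exceed non-redundancy. Our argument does not count codewords by weight and uses none of these tools.

Several of its ingredients have precedents.

- That non-redundancy controls the union closure is known from [BCK20, BG25].
- Oveis Gharan and Sahami [OS25] obtain one-sided sparsifiers of linear codes by an extremal choice. The linear penalty is familiar from offset Rademacher complexity [LRS15].
- Reis and Rothvoss [RR26] pass from one-sided to two-sided $\ell_1$ guarantees by convex geometry. The alternating chain does that job here, and we do not know an earlier use of it.
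- Merging and halving with a summable error schedule is a standard streaming method [BCEG07], and [BPSV26] also merge in this way.

Appending all constraints satisfied by a witness is the gadget of [SV26]. We show that it works for every core, which removes the auxiliary variables and the value-separation lemma from the satisfiability proof of [BPSV26]. Lemma 4.1, Lemma 4.3, and Section 7 are shortened forms of arguments in [BPSV26], with their degree hypothesis on Alice's instance removed. The algorithms for satisfiability and exact optimization come from [SV26] and [KPSY23, BPSV26].

The simplification has two costs, and neither affects the theorem statements. The factor hidden in $O_{R,\varepsilon}$ is $\varepsilon^{-3}$, where the proof in [BPSV26] gives $\varepsilon^{-2}$. Also, our satisfiability gadget has up to $n^k$ constraints, where theirs has $O_R(n)$.

## 3 Preliminaries

### 3.1 CSPs, objectives, and streaming space

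Fix a finite nonempty set $D$ and a relation $R\subseteq D^k$. It is *non-trivial* if it is neither empty nor full, and *symmetric* if it is invariant under permuting coordinates. Let $V$ be a set of $n$ variables, with $n$ large. We identify a constraint with its scope $e\in V^k$. An assignment $\alpha:V\to D$ *satisfies* $e$ if $\alpha(e)\in R$, where maps act on tuples coordinatewise. Put
$$\operatorname{Viol}(\alpha)=\{e\in V^k:\alpha(e)\notin R\}.$$

An *instance* $I$ is a multiset of constraints, and it is *simple* if it is a set. We write $\operatorname{val}_I(\alpha)$ and $\operatorname{unsatval}_I(\alpha)$ for the numbers of satisfied and violated constraints. Let $\mathrm{OPT}_{\max}(I)$ be the maximum of the first and $\mathrm{OPT}_{\min}(I)$ the minimum of the second. The three problems are as follows.

- $\mathsf{SAT}(R)$: decide whether $\mathrm{OPT}_{\min}(I)=0$.
- $\mathsf{Min\text{-}CSP}(R)$ with factor $\gamma$: output a number in $[\mathrm{OPT}_{\min}(I),\gamma\,\mathrm{OPT}_{\min}(I)]$.
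- $\mathsf{Exact\text{-}CSP}(R)$: output $\mathrm{OPT}_{\max}(I)$.

For a real function $w$ and a set $S$, write $w(S)=\sum_{e\in S}w(e)$. A *weighted instance* is a map $w:V^k\to\mathbb Q_{\ge0}$, with $\operatorname{unsatval}_w(\alpha)=w(\operatorname{Viol}(\alpha))$. It is a *$(1\pm\varepsilon)$ sparsifier* of $I$ if it is supported on constraints of $I$ and $\operatorname{unsatval}_w(\alpha)\in(1\pm\varepsilon)\operatorname{unsatval}_I(\alpha)$ for all $\alpha$.

An algorithm reads the $m$ constraints once, in arbitrary order. Time is unlimited and space is counted in bits. Randomized algorithms may err with probability $1/3$.

### 3.2 Non-redundancy

An instance is *nonredundant* if each of its constraints has a *witness*, an assignment that violates this constraint and no other constraint of the instance. The largest size of such an instance on $n$ variables is $\mathsf{NRD}_n(R)$.

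**Observation 3.1.** *Every instance has a subinstance of size at most $\mathsf{NRD}_n(R)$ with the same satisfying assignments. If $R$ is non-trivial, then $\mathsf{NRD}_n(R)\ge\lfloor n/k\rfloor$.*

*Proof.* For the first claim, delete constraints that have no witness, one at a time. For the second, take disjoint scopes, each on $k$ distinct variables. ∎

The second claim lets our algorithms enumerate all assignments within their space bounds.

### 3.3 Cores

An *endomorphism* of $R$ is a map $\sigma:D\to D$ with $\sigma(R)\subseteq R$. A bijective one is an *automorphism*. An automorphism $\pi$ permutes $R$ and hence also its complement, so $\alpha$ and $\pi\circ\alpha$ satisfy the same constraints. The relation is a *core* if all its endomorphisms are automorphisms.

For any $R$, fix an endomorphism $\sigma$ whose image $C$ is as small as possible. Define $R^\star=\operatorname{core}(R)=R\cap C^k$, viewed as a relation over $C$.

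### 3.4 Finite-domain degree

Fix a basepoint $0\in D$. For $b\in D^t$, let $\operatorname{supp}b=\{i:b_i\ne0\}$, and let $b^S$ agree with $b$ on $S$ and be $0$ elsewhere. By inclusion–exclusion, every $f:D^t\to\mathbb Z$ has a unique expansion
$$f(z)=\sum_{b\in D^t}\widehat f(b)\prod_{i\in\operatorname{supp}b}\mathbf 1[z_i=b_i],\qquad \widehat f(b)=\sum_{S\subseteq\operatorname{supp}b}(-1)^{|\operatorname{supp}b|-|S|}f(b^S).\tag{1}$$
The *degree* of $f$ is the largest $|\operatorname{supp}b|$ with $\widehat f(b)\ne0$, and is $0$ for constant $f$. It does not depend on the basepoint, since $\sum_a\mathbf 1[z_i=a]=1$. The degree of a relation is the degree of its indicator function.

### 3.5 Communication complexity and concentration

We use two results without proof.

**Fact 3.2 ([KNR99]).** *In $\mathsf{INDEX}_M$, Alice holds a subset of $[M]$ and Bob holds $i\in[M]$. Any public-coin protocol in which Alice sends one message, and Bob decides whether $i$ is in her set with error at most $1/3$, uses $\Omega(M)$ bits.*

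In our reductions, Alice streams a prefix and sends the memory state, and Bob continues the stream.

**Fact 3.3 ([Hoe63]).** *For independent uniform signs $\xi_e$, positive reals $w_e$, and $t>0$,*
$$\Pr\Big[\Big|\sum_e\xi_ew_e\Big|\ge t\Big]\le2\exp\Big(-\frac{t^2}{2\sum_ew_e^2}\Big).$$

## 4 Properties of Cores

### 4.1 Reduction to the core

**Lemma 4.1.** *The relation $R^\star$ is a core. Every multiset of scopes has the same $\mathrm{OPT}_{\min}$ and $\mathrm{OPT}_{\max}$ over $R$ and over $R^\star$.*

*Proof.* Note that $\sigma(R)\subseteq R^\star$. If $\tau$ is an endomorphism of $R^\star$, then $\tau\circ\sigma$ is an endomorphism of $R$ with image $\tau(C)$. By minimality, $\tau$ is onto.

For any $\alpha$, the $C$-valued assignment $\sigma\circ\alpha$ satisfies every constraint that $\alpha$ does. Both optima are thus attained on $C$-valued assignments, where $R$ and $R^\star$ agree. ∎

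Each of the three streaming problems is therefore the same problem for $R$ and for $R^\star$.

### 4.2 Hard pinnings in a core relation

For an assignment $s$, let $K_s=V^k\setminus\operatorname{Viol}(s)$.

**Lemma 4.2.** *Let $R$ be a core and let $s:V\to D$ be onto. Every assignment $\alpha$ satisfying $K_s$ equals $\pi\circ s$ for some automorphism $\pi$.*

*Proof.* Call $\tau:D\to V$ a *section* if $s\circ\tau$ is the identity. For a section $\tau$ and $r\in R$, we have $\tau(r)\in K_s$, so $\alpha(\tau(r))\in R$. Thus $\alpha\circ\tau$ is an endomorphism, and hence an automorphism.

Fix a section $\tau$ and put $\pi=\alpha\circ\tau$. Given $x\in V$, obtain a section $\tau'$ by changing the value of $\tau$ at $s(x)$ to $x$. The permutations $\alpha\circ\tau'$ and $\pi$ agree away from $s(x)$, so they agree there too. That is, $\alpha(x)=\pi(s(x))$. ∎

### 4.3 Pinning for exact optimization

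An optimal assignment may violate part of Bob's instance. Enlarging the level sets of $s$ makes this unprofitable. The next lemma is used only in Section 7.

**Lemma 4.3.** *Let $R$ be a core with $k\ge2$, and let $s:X\to D$. Extend $s$ to $|D|k^2|X|$ new variables of each value. Let $H_s$ be the set of all constraints that $s$ satisfies and that contain a new variable. Then every simple instance $P$ on $X$ has*
$$\mathrm{OPT}_{\max}(P\cup H_s)=|H_s|+\operatorname{val}_P(s).$$
*If $R$ is symmetric, this remains true when $H_s$ keeps just one ordering of each scope.*

*Proof.* The assignment $s$ attains the stated value. We show that any $\alpha$ violates at least $\operatorname{unsatval}_P(s)$ constraints of $P\cup H_s$.

Put $T=k|X|$. By pigeonhole, the new variables in $s^{-1}(a)$ include disjoint sets $Z_{a,1},\dots,Z_{a,k}$ of size $T$ on which $\alpha$ takes one common value $\pi(a)$. For $r\in R$, consider the box
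$$Z_{r_1,1}\times\dots\times Z_{r_k,k}\subseteq H_s.$$
If $\pi(r)\notin R$ for some $r\in R$, then $\alpha$ violates all $T^k\ge|P|$ constraints of this box, and we are done. Otherwise $\pi$ is an automorphism. Replacing $\alpha$ by $\pi^{-1}\circ\alpha$, we may assume that $\pi$ is the identity.

Suppose $x\in X$ has $s(x)=a$ and $\alpha(x)=b\ne a$. The map that sends $a$ to $b$ and fixes all other values is not bijective, so it takes some tuple out of $R$. Applying it one coordinate at a time, we find $r\in R$ and $t$ with $r_t=a$ such that changing $r_t$ to $b$ leaves $R$.

Replace the $t$-th factor of the box of $r$ by $\{x\}$. This gives $T^{k-1}$ constraints of $H_s$ that $\alpha$ violates and whose only variable in $X$ is $x$. At most $k|X|^{k-1}\le T^{k-1}$ constraints of $P$ contain $x$. Every constraint of $P$ that $s$ violates and $\alpha$ satisfies contains such an $x$, so summing over $x$ proves the claim.

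The factors of each box are disjoint, so its scopes have distinct variable sets. The counts therefore also hold for unordered scopes. ∎

## 5 Satisfiability

**Theorem 5.1 (Satisfiability).** *Let $R$ be non-trivial.*

1. *$\mathsf{SAT}(R)$ has a deterministic one-pass algorithm with $O_R(\mathsf{NRD}_n(R^\star)\log n)$ bits of space.*
2. *Any randomized one-pass algorithm for $\mathsf{SAT}(R)$ needs $\Omega_R(\mathsf{NRD}_n(R^\star))$ bits.*

*Proof.* The relation $R^\star$ is nonempty. If it is full, the answer is always yes and $\mathsf{NRD}_n(R^\star)=0$. By Lemma 4.1, we may thus assume that $R$ is a non-trivial core.

For the upper bound, add each arriving constraint to the stored instance and prune it as in Observation 3.1. Pruning and the final decision are done by enumerating assignments.

For the lower bound, take a nonredundant instance with $M=\mathsf{NRD}_n(R)$ constraints. The $|D|$ variables of least degree meet at most $|D|kM/n\le M/2$ constraints. Delete these constraints, and call the remaining ones $e_1,\dots,e_{M'}$. Since $|D|$ variables are now unused, each $e_i$ has a witness $s_i$ that is onto.

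Alice streams the constraints $e_j$ with $j$ in her subset of $[M']$, and Bob appends $K_{s_i}$. If $e_i$ is absent, $s_i$ satisfies the whole stream. If $e_i$ is present, the stream is unsatisfiable, because by Lemma 4.2 every assignment satisfying $K_{s_i}$ violates $e_i$. Fact 3.2 gives the bound $\Omega(M')=\Omega(M)$. ∎

## 6 Sparsification and Min-CSP

**Theorem 6.1 (Sparsification).** *Let $R$ be non-trivial and $\varepsilon>0$. A deterministic one-pass algorithm computes a $(1\pm\varepsilon)$ sparsifier of any stream of $m$ constraints in $O_{R,\varepsilon}(\mathsf{NRD}_n(R)\operatorname{polylog}(n,m,1/\varepsilon))$ bits. It is not given $m$.*

**Corollary 6.2 (Min-CSP).** *Let $R$ be non-trivial and $\varepsilon>0$.*

1. *$\mathsf{Min\text{-}CSP}(R)$ has a deterministic one-pass $(1+\varepsilon)$-approximation in $O_{R,\varepsilon}(\mathsf{NRD}_n(R^\star)\operatorname{polylog}(n,m,1/\varepsilon))$ bits.*
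2. *Any randomized one-pass approximation within a finite factor needs $\Omega_R(\mathsf{NRD}_n(R^\star))$ bits.*

We prove two lemmas, then the theorem, and finally the corollary.

### 6.1 Halving

Let $\mathcal U_R$ be the family of all unions of sets $\operatorname{Viol}(\alpha)$, including the empty union.

**Lemma 6.3.** $|\mathcal U_R|\le(n^k+1)^{\mathsf{NRD}_n(R)}$.

*Proof.* Each $U\in\mathcal U_R$ is the union of the sets $\operatorname{Viol}(\alpha)$ that it contains. Moreover, $\operatorname{Viol}(\alpha)\subseteq U$ exactly when $\alpha$ satisfies the instance $V^k\setminus U$. So $U$ is determined by the satisfying assignments of this instance. By Observation 3.1, these are determined by at most $\mathsf{NRD}_n(R)$ constraints. ∎

The next lemma takes the place of the Brakensiek–Guruswami theorem.

**Lemma 6.4 (Halving).** *Let $\mathcal U$ be a union-closed family of subsets of a finite set $A$, with $\varnothing\in\mathcal U$. Let $w:A\to[1,2]$, and let $L$ be a positive integer. There is a function $w'$ on $A$, with every ratio $w'(e)/w(e)$ in $\{0,\frac1L,\frac2L,\dots,2\}$, such that*
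$$|\operatorname{supp}w'|\le\frac{|A|}2+8L^3\ln(2|\mathcal U|)\qquad\text{and}\qquad|w'(c)-w(c)|\le\frac2L\,w(c)\quad\text{for all }c\in\mathcal U.$$

*Proof.* Set $g(e)=\pm w(e)$ with independent uniform signs, and call $S\subseteq A$ *biased* if $|g(S)|\ge w(S)/L$. We have $\sum_{e\in S}w(e)^2\le2w(S)$ and $w(S)\ge|S|$. By Fact 3.3, $S$ is biased with probability at most $2\exp(-|S|/(4L^2))$.

Put $B=8L^2\ln(2|\mathcal U|)$. By a union bound over pairs $U,U'\in\mathcal U$, we can fix $g$ so that every biased set of the form $U\setminus U'$ has at most $B$ elements. Negating $g$ if necessary, we may also assume that it is positive on at most half of $A$.

Let $U_0=\varnothing$. For $i=1,\dots,L+1$, let $U_i$ maximize the additive set function
$$\Phi_i(U)=(-1)^ig(U)-w(U)/L$$
among the members of $\mathcal U$ that contain $U_{i-1}$. Define
$$w'=w+\frac1L\sum_{i=1}^{L}g\cdot\mathbf 1_{A\setminus U_i}.$$
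Each ratio $w'(e)/w(e)$ equals $1\pm j/L$ for an integer $0\le j\le L$.

*Support.* Comparing $U_i$ with $U_{i-1}$ gives $\Phi_i(U_i\setminus U_{i-1})\ge0$. Thus each $U_i\setminus U_{i-1}$ is biased, and $|U_L|\le LB$. Outside $U_L$ we have $w'=w+g$, which vanishes wherever $g$ is negative. Hence $|\operatorname{supp}w'|\le|A|/2+LB$.

*Error.* Fix $c\in\mathcal U$ and put $\delta_i=g(c\setminus U_i)$. Comparing $U_i$ with $U_i\cup c$ gives $\Phi_i(c\setminus U_i)\le0$, so
$$(-1)^i\delta_i\le w(c)/L.$$
This inequality for $i$ bounds $\delta_i$ on one side. The same inequality for $i+1$ bounds it on the other side, up to $|\delta_i-\delta_{i+1}|$. Therefore, for $1\le i\le L$,
$$|\delta_i|\le\frac{w(c)}L+|\delta_i-\delta_{i+1}|\le\frac{w(c)}L+w\big(c\cap(U_{i+1}\setminus U_i)\big).$$
The sets $U_{i+1}\setminus U_i$ are disjoint, so $\sum_{i=1}^L|\delta_i|\le2w(c)$. Finally, $w'(c)-w(c)=\frac1L\sum_{i=1}^L\delta_i$. ∎

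### 6.2 Sparsification

*Proof of Theorem 6.1.* Given a weighted instance $w$, consider all ways to multiply its weights by numbers in $\{0,\frac1L,\dots,2\}$ that preserve every $\operatorname{unsatval}_w(\alpha)$ within a factor $1\pm2/L$. Let $\operatorname{Halve}_L(w)$ be the lexicographically first result of minimum support. It can be found by exhaustive search.

Suppose the positive weights of $w$ lie in at most $\beta$ dyadic intervals $[2^j,2^{j+1})$. For each interval, let $A$ be the set of constraints with weight in it. Apply Lemma 6.4 to $2^{-j}w$ on $A$, with the family $\{U\cap A:U\in\mathcal U_R\}$. Rescaling and adding the results shows that
$$|\operatorname{supp}\operatorname{Halve}_L(w)|\le\tfrac12|\operatorname{supp}w|+8\beta L^3\ln(2|\mathcal U_R|).\tag{2}$$

*Algorithm.* We may assume $\varepsilon\le1$. Put $L_\ell=\lceil4/\varepsilon\rceil\,\ell(\ell+1)$ for $\ell\ge1$. Each arriving constraint, with weight $1$, becomes a summary of level $0$. Whenever two summaries $w_1,w_2$ have level $\ell-1$, replace them by the level-$\ell$ summary $\operatorname{Halve}_{L_\ell}(w_1+w_2)$. At the end, output the sum of the remaining summaries.

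*Accuracy.* A level-$\ell$ summary stands for a block of $2^\ell$ arrivals and is supported on that block. By induction, it preserves the block's $\operatorname{unsatval}$ within the factors $\prod_{j\le\ell}(1\pm2/L_j)$. Since $\sum_j2/L_j\le\varepsilon/2$, these factors lie between $1-\varepsilon/2$ and $\exp(\varepsilon/2)\le1+\varepsilon$. The final blocks partition the stream, so the output is a $(1\pm\varepsilon)$ sparsifier.

*Space.* All levels are at most $h=\lceil\log_2(m+2)\rceil$. Put $L=L_h=O(h^2/\varepsilon)$. A weight at level $\ell$ is at most $4^\ell$ and is an integer multiple of $1/(L_1\cdots L_\ell)$. So for some $\beta=O(h\log L)$, all positive weights that occur lie in $\beta$ dyadic intervals, and each is stored by a $\beta$-bit numerator.

By (2) and induction, a level-$\ell$ summary has support at most $1+8\ell\beta L^3\ln(2|\mathcal U_R|)$. There are at most two summaries per level, and an entry takes $O_R(\beta+\log n)$ bits. The exhaustive search additionally holds two candidate reweightings, one assignment, and a few counters. By Lemma 6.3 and Observation 3.1, the total space is
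$$O_R\big(h^2\beta L^3(\beta+\log n)\,\mathsf{NRD}_n(R)\log n\big)=O_R\big(\varepsilon^{-3}\,\mathsf{NRD}_n(R)\operatorname{polylog}(n,m,1/\varepsilon)\big).\qquad∎$$

*Proof of Corollary 6.2.* By Lemma 4.1 we may work with $R^\star$. If it is full, output $0$. Otherwise, apply Theorem 6.1 to $R^\star$ with error $\varepsilon'=\varepsilon/(2+\varepsilon)$, obtaining $w$, and output $\min_\alpha\operatorname{unsatval}_w(\alpha)/(1-\varepsilon')$. This is an approximation within the factor $(1+\varepsilon')/(1-\varepsilon')=1+\varepsilon$.

A finite-factor approximation is zero exactly on satisfiable instances, so Theorem 5.1 gives the lower bound. ∎

## 7 Exact-CSP

**Theorem 7.1 (Exact-CSP).** *Let $R$ be any relation, and let $d$ be the degree of $R^\star$.*

1. *On simple instances, $\mathsf{Exact\text{-}CSP}(R)$ has a deterministic one-pass algorithm with $O_R(n^d\log(n+1))$ bits of space.*
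2. *If $d\ge1$, any randomized one-pass algorithm needs $\Omega_R(n^d)$ bits on simple instances.*
3. *If $d\ge1$ and $R$ is symmetric, this lower bound also holds on instances with no repeated unordered scope.*

Both bounds concern the coefficients of $\operatorname{val}_I$ in the expansion (1). The algorithm stores them, and in the lower bound Bob recovers one of them.

*Proof.* By Lemma 4.1 we may assume that $R$ is a core. Passing to the core preserves symmetry.

*Upper bound.* Substitute each arriving scope into the expansion of $\mathbf 1_R$. A product of two indicators of the same variable is zero or equals one of them. So the result is a combination of monomials of degree at most $d$, with integer coefficients of size $O_R(1)$. Add it to a table of $O_R(n^d)$ coefficients. Since $m\le n^k$, each entry takes $O_R(\log(n+1))$ bits.

The final table represents $\operatorname{val}_I$. If $d\ge1$, maximize it by enumeration, using $O_R(n)$ more bits. If $d=0$, its single entry is the answer.

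*Lower bound.* Let $d\ge1$. Then $k\ge2$, because a unary relation has a constant endomorphism, so a unary core has a one-element domain. After permuting coordinates, some monomial $\prod_{i\le d}\mathbf 1[z_i=a_i]$ has a coefficient $\lambda\ne0$ in $\mathbf 1_R$.

Let $X$ consist of variables $x_{i,p}$, for $i\in[d]$ and $p\in[N]$, together with $y_{d+1},\dots,y_k$. For $u\in[N]^d$, put
$$e_u=(x_{1,u_1},\dots,x_{d,u_d},y_{d+1},\dots,y_k).$$
Alice holds a subset of $[N]^d$ and streams the corresponding set $P$ of constraints $e_u$. Bob holds $u$. No constraint of this family other than $e_u$ contains all of $x_{1,u_1},\dots,x_{d,u_d}$. Hence the coefficient of $\prod_{i\le d}\mathbf 1[x_{i,u_i}=a_i]$ in $\operatorname{val}_P$ is $\lambda$ if $e_u\in P$, and $0$ otherwise.

By (1), this coefficient is a signed sum of $2^d$ values $\operatorname{val}_P(s)$, at assignments $s$ that Bob knows. For each such $s$, he copies Alice's memory state and appends the instance $H_s$ of Lemma 4.3. Subtracting $|H_s|$ from the answer gives $\operatorname{val}_P(s)$. The majority answer of $O_R(1)$ independent runs is wrong with probability at most $2^{-d}/3$. By a union bound, Bob solves $\mathsf{INDEX}_{N^d}$ with error at most $1/3$.

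Each $P\cup H_s$ is simple. For symmetric $R$, the last part of Lemma 4.3 lets us avoid repeated unordered scopes as well. The instance has $O_R(N)$ variables, so we may take $N=\Theta_R(n)$. Fact 3.2 now gives $\Omega_R(n^d)$. ∎

## 8 Conclusion and Open Questions

The sparsifier uses only two properties of the unions of violation sets: there are few of them, and they form a union-closed family. The satisfiability lower bound uses the core only through the fact that its endomorphisms are permutations. Two questions remain.

- Is there an equally short proof of Lemma 6.4 with $L^2$ in place of $L^3$?
- For which relations can the maximizers $U_i$ be computed, or approximated well enough, in polynomial time?
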